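\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=460pt,height=650pt]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pr}{\mathrm{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dB}{\dim_{\mathrm B}}
\newcommand{\dUB}{\overline{\dim}_{\mathrm B}}
\newcommand{\dLB}{\underline{\dim}_{\mathrm B}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Dimensions of overlapping self-affine sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

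\begin{document}
\maketitle

\begin{abstract}
We study diagonal self-affine sets in $\R^d$ whose maps share columns and whose columns overlap, with no bound on the number of columns. We define two variational expressions that depend only on the contraction ratios and the exact overlaps. The larger one is the Hausdorff dimension for almost every translation. If no two coordinates contract identically, the smaller one is a lower bound for every translation that creates no new exact overlap. If moreover the ratios are reciprocals of integers, it is the Hausdorff dimension for a residual set of translations. We prove parallel formulas for the box-counting dimensions. The two expressions can differ, so both are needed to describe what the exact overlaps say about the dimension.
\end{abstract}

\section{Introduction}

An iterated function system (IFS) on $\R^d$ is a finite set of contractions. By Hutchinson \cite{Hut}, exactly one non-empty compact set equals the union of its images under these maps, and it is called the attractor. When the maps are affine with diagonal linear parts, the attractor is a self-affine \emph{sponge}, or a \emph{carpet} if $d=2$. We are interested in its Hausdorff dimension $\dH$ and its lower and upper box-counting dimensions $\dLB$ and $\dUB$. We write $\dB$ when the last two agree.

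On the line, the effect of overlaps is now understood. Hochman \cite{Hoc} showed that the dimension takes its expected value under exponential separation. Recently OpenAI \cite{OAI}, and independently Kittle and Kogler (see the account in \cite{Rap}), proved that only exact overlaps, that is, coincidences between compositions, can lower it.

For sponges there are two separate theories. In the first, no two maps act identically on a coordinate. The dimension is then the minimum of $d$ and the affinity dimension. Falconer \cite{Fal} and Solomyak \cite{Sol} proved this for almost every translation when the norms are less than $1/2$, and Feng \cite{Feng} for a residual set. Rapaport \cite{Rap} proved it whenever no coordinate has exact overlaps and no two coordinates contract identically. In the second theory, the maps share the rows and columns of a grid. The planar case is due to Bedford \cite{Bed}, McMullen \cite{McM}, Lalley and Gatzouras \cite{LG} and Bara\'nski \cite{Bar}. In higher dimensions, Das and Simmons \cite{DS} computed the Hausdorff dimension, and discovered that one must use probability vectors that change with time; see also Barral and Brunet \cite{BB}. Kolossv\'ary \cite{Kol} computed the box-counting dimension.

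Between the two lie the systems whose maps share columns while different columns overlap. In the plane, Fraser and Shmerkin \cite{FS} and Pardo-Sim\'on \cite{PS} treated typical translations of the columns of a grid. B\'ar\'any and David \cite{BD} treated carpets whose projections satisfy the asymptotic weak separation condition (AWSC). They showed that the dimensions are limits of the classical formulas, applied to the $n$-fold compositions after equal maps are identified.

In a translated grid, or under the AWSC, a coordinate cannot receive entropy faster than it contracts. Without this restriction new effects appear. Banaji \cite{Ban} recently used a surplus of entropy in one coordinate, together with a Liouville translation, to build a sponge in $\R^3$ with $\dLB<\dUB$.

Here we allow such a surplus in every coordinate and work in every dimension. We compute the dimensions for almost every translation, and give lower bounds for all translations without new exact overlaps. When the ratios are reciprocals of integers, we show that these bounds are attained on a residual set.

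\subsection{Setup}

Write $[d]=\{1,\dots,d\}$. Logarithms are to base $2$. To vary the translations while keeping prescribed exact overlaps, we describe a family of sponges as projections of one system. A \textbf{lifted system} is a finite non-empty set $\G$ of maps of $\Theta=\R^{D_1}\times\dots\times\R^{D_d}$ of the form
\[
S(x)=(r_{S,j}x_j+v_{S,j})_{j\in[d]},\qquad 0<|r_{S,j}|<1,\quad v_{S,j}\in\R^{D_j}.
\]
Let $\G_n$ be the set of $n$-fold compositions. For $I\subseteq[d]$, let $\pr_IS$ be the action of $S$ on the factors indexed by $I$. We regard $\G_n$ and $\pr_j\G_n$ as sets, so equal maps are counted once. For $\theta\in\Theta$, put
\[
S^\theta(y)=\big(r_{S,j}y_j+\langle\theta_j,v_{S,j}\rangle\big)_{j\in[d]},\qquad y\in\R^d.
\]
The assignment $S\mapsto S^\theta$ respects composition. Let $\Lambda_\theta$ be the attractor of $\G^\theta=\{S^\theta:S\in\G\}$. We use the following conditions.

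\begin{enumerate}[label=$\circ$]
\item $\G$ is \textbf{weakly separated} if, for every $j$ and every ball $B\subset\R^{D_j}$,
\[
\max_x\#\{\varphi\in\pr_j\G_n: x\in\varphi(B)\}=2^{o(n)}.
\]
\item $\G$ has \textbf{distinct coordinates} if for all $j\ne j'$ some $S\in\G$ has $|r_{S,j}|\ne|r_{S,j'}|$.
\item $\G$ is \textbf{integral} if every $1/r_{S,j}$ is an integer and every $v_{S,j}$ is rational.
\item $\theta$ is \textbf{faithful} if it creates no new exact overlaps: for all $j$ and all compositions $S,S'$, the equality $\pr_jS^\theta=\pr_jS'^{\,\theta}$ implies $\pr_jS=\pr_jS'$.
\end{enumerate}

The faithful parameters form the complement of countably many hyperplanes. Weak separation is required only of the lift, and $\G^\theta$ may overlap heavily. The following three classes are weakly separated, as we check in Subsection \ref{ss:sep}.

\begin{enumerate}[label=(\alph*)]
\item \emph{Sponges whose coordinate projections satisfy the AWSC.} Here every $D_j=1$.
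\item \emph{Freely translated columns.} Take finite alphabets $\mathcal A_j$ of columns, a ratio $0<|r_a|<1/2$ for each column $a$, and any non-empty subset of $\mathcal A_1\times\dots\times\mathcal A_d$ as the set of maps. Lift $a\in\mathcal A_j$ to $x\mapsto r_ax+\mathbf e_a$ on $\R^{\mathcal A_j}$, where $\mathbf e_a$ is a standard basis vector. Then $\theta$ lists the translations of the columns. If no column is shared, this is Falconer's family for diagonal matrices.
\item \emph{Integral systems.} Every diagonal IFS whose ratios are reciprocals of integers, with arbitrary real translations, is $\G^\theta$ for an integral $\G$ and a faithful $\theta$. Indeed, let $\theta_j$ be a basis of a finite-dimensional $\mathbb Q$-vector space containing the $j$th translations.
\end{enumerate}

\subsection{Main results}

Let $P(\G)$ be the set of probability vectors on $\G$. For $p\in P(\G)$, let $h_I(p)$ be the Shannon entropy of $\pr_IS$ when $S$ has law $p$, and put
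\[
\chi_j(p)=-\sum_Sp_S\log|r_{S,j}|,\qquad \chi_I=\sum_{j\in I}\chi_j.
\]
A \textbf{schedule} is a measurable map $p\colon[0,\infty)\to P(\G)$. For the scale $2^{-t}$, define the stopping times $\tau_j(t)$ and the set of active coordinates by
\[
\int_0^{\tau_j(t)}\chi_j(p(\tau))\,d\tau=t,\qquad J_t(\tau)=\{j:\tau<\tau_j(t)\}.
\]
A \textbf{selection} is a measurable choice of subsets $I(\tau)\subseteq J_t(\tau)$. Its \textbf{cost} is
\begin{equation}\label{eq:cost}
\int_0^\infty\Big(h_{I(\tau)}(p(\tau))+\chi_{J_t(\tau)\setminus I(\tau)}(p(\tau))\Big)\,d\tau.
\end{equation}
It is \textbf{decreasing} if $I(\tau)=\{j:\tau<\sigma_j\}$ for some $0\le\sigma_j\le\tau_j(t)$. Let $L_-(p,t)$ be the least cost of a selection, and $L_+(p,t)$ the least cost of a decreasing selection. Put
\[
\HH_\pm(\G)=\sup_p\,\liminf_{t\to\infty}\frac{L_\pm(p,t)}{t},\qquad \BB_\pm(\G)=\sup_pL_\pm(p,1),
\]
\[
\HH_\pm=\limsup_{n\to\infty}\HH_\pm(\G_n),\qquad \BB_\pm=\limsup_{n\to\infty}\BB_\pm(\G_n).
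\]
These numbers depend only on the ratios and the exact overlaps.

A selection describes a way of covering. At time $\tau$ we record the columns used in the coordinates $I(\tau)$, and pay their entropy. In the other active coordinates we record nothing, and pay for the whole available length. For a typical translation, it is useless to resume recording a coordinate, since the unrecorded columns displace all later ones. If the displacements lie in a lattice, recording can be resumed. This is the difference between $L_+$ and $L_-$.

\subsubsection{Hausdorff dimension}

\begin{theorem}[Hausdorff dimension]\label{th}
Let $\G$ be a weakly separated lifted system.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\dH\Lambda_\theta\le\HH_+$ for every $\theta$, with equality for Lebesgue almost every $\theta$.
\item If $\G$ has distinct coordinates, then $\dH\Lambda_\theta\ge\HH_-$ for every faithful $\theta$.
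\item If $\G$ is integral and has distinct coordinates, then $\dH\Lambda_\theta=\HH_-$ for a residual set of $\theta$.
\end{enumerate}
\end{theorem}

Thus, in the setting of (iii), $\HH_-$ and $\HH_+$ are the minimum and the maximum of the dimension over all faithful parameters.

\subsubsection{Box-counting dimension}

\begin{theorem}[Box-counting dimension]\label{tb}
Let $\G$ be a weakly separated lifted system.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\dUB\Lambda_\theta\le\BB_+$ for every $\theta$, with equality for a residual set of $\theta$. For Lebesgue almost every $\theta$, the box-counting dimension exists and equals $\BB_+$.
\item If $\G$ has distinct coordinates, then $\dLB\Lambda_\theta\ge\BB_-$ for every faithful $\theta$.
\item If $\G$ is integral and has distinct coordinates, then $\dLB\Lambda_\theta=\BB_-$ for a residual set of $\theta$.
\end{enumerate}
\end{theorem}

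In the setting of (iii) this gives a dichotomy. If $\BB_-=\BB_+$, the box-counting dimension exists for every faithful parameter. Otherwise it fails to exist on a residual set.

In class (b) no limit in $n$ is needed: both theorems hold with $\HH_\pm(\G)$ and $\BB_\pm(\G)$. In class (a) the sets $\Lambda_\theta$ with all $\theta_j\neq0$ are affinely equivalent. The parts (i) therefore give both dimensions of every sponge with AWSC projections, which extends the limit formulas of \cite{BD} to all $d$. The next result gives two cases in which the bounds meet.

\begin{corollary}\label{cor}
Let $\G$ be weakly separated with distinct coordinates, and let $\theta$ be faithful.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If the attractor of each $\pr_j\G$ has dimension at most $1$, then $\dH\Lambda_\theta=\HH_+$ and $\dB\Lambda_\theta=\BB_+$. Both values can be computed with the single selection $I=J_t$.
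\item If $d=3$ and $\G^\theta$ satisfies the open set condition, then $\dB\Lambda_\theta$ exists and equals $\BB_+$.
\end{enumerate}
\end{corollary}

With $I=J_t$, the cost \eqref{eq:cost} is the expression used by Das and Simmons. Banaji asked whether strongly separated self-affine sets in $\R^3$ have a box-counting dimension \cite[Question 1.5]{Ban}. Part (ii) answers this positively for the sponges considered here.

The proofs use several existing ideas. Schedules come from \cite{DS}, and we count with the method of types as in \cite{Kol}. The almost sure bound is a transversality argument in the manner of \cite{Fal}, with overlaps in the lift controlled as in \cite{BD}. The passage to homogeneous subsystems follows \cite{FJS}, and the use of rational parameters follows \cite{Ban}. The one deep result that we quote is an entropy inequality of Rapaport \cite{Rap}, which extends one from \cite{OAI}.

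\subsection{Examples}

Both examples belong to class (b), are integral, and have distinct coordinates. Each has finitely many \emph{kinds} of maps. A kind has its own columns in each coordinate, and contains one map for each $d$-tuple of its columns. The calculations are in Section \ref{s:ex}.

\begin{example}\label{ex1}
Let $d=4$, and let $K$ be a positive multiple of $8$. There are eight kinds $(c,a,b)\in\{1,4\}\times\{-\frac18,\frac18\}^2$, with the following data.
\[
\begin{array}{c|cccc}
\text{coordinate}&1&2&3&4\\ \hline
-\log(\text{ratio})&2K&K&3K&cK\\
\log(\text{number of columns})&2K(1+a)&K(\frac12+b-a)&3K(\frac12-b)&K(\frac c2+a)
\end{array}
\]
There is $\gamma>0$, independent of $K$, such that
\[
\HH_-(\G)\le\tfrac52+\tfrac3K,\qquad \HH_+(\G)\ge\tfrac52+\gamma.
\]
For large $K$, therefore, no single formula in the ratios and the exact overlaps can replace the two bounds of Theorem \ref{th}.
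\end{example}

\begin{example}\label{ex2}
This is a variant of the construction in \cite{Ban}. Let $d=3$ and $K\ge2$ be an integer, and give every map the ratios $(2^{-K},2^{-2K},2^{-4K})$. Take two kinds, with $(1,2^{4K},2^{4K})$ and $(2^K,1,1)$ columns. Then
\[
\BB_-(\G)=\tfrac{21}8+O(1/K),\qquad \BB_+(\G)=\tfrac{11}4+O(1/K).
\]
\end{example}

We do not determine which intermediate values occur, or whether the lower bounds are attained for general ratios.

\section{Preliminaries}

\subsection{Notations}

Let $\chi_{\min}=\min_{S,j}(-\log|r_{S,j}|)$. For a schedule, put $T_j(\tau)=\int_0^\tau\chi_j(p)$, and note that $\tau_j(t)\le t/\chi_{\min}$. Error terms may depend on $\G$ and $\theta$, but are always uniform in the schedule.

For $\omega\in\G^{\mathbb N}$, let $x(\omega)=\lim_m\omega_1\circ\dots\circ\omega_m(0)$ and $\pi_\theta(\omega)=(\langle\theta_j,x_j(\omega)\rangle)_j$. Then $\Lambda_\theta=\pi_\theta(\G^{\mathbb N})$. A $t$-cube is an axis-parallel cube of side $2^{-t}$.

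The functions $g_I=h_I-\chi_I$ are continuous and concave on $P(\G)$. They satisfy $g_\emptyset=0$, and $g_{I\cup\{j\}}\le g_I+g_{\{j\}}$ for $j\notin I$. The cost \eqref{eq:cost} equals
\begin{equation}\label{eq:cost2}
d\cdot t+\int_0^\infty g_{I(\tau)}(p(\tau))\,d\tau.
\end{equation}
Rescaling time gives
\begin{equation}\label{eq:scale}
\sup_pL_\pm(p,t)=t\,\BB_\pm(\G).
\end{equation}

\begin{lemma}\label{lem:reg}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $|p-p'|\le\eps$ on $[\tau_0,\infty)$, then
\[
|L_\pm(p,t)-L_\pm(p',t')|\le o_{\eps\to0}(1)\,t+O(\tau_0+|t-t'|).
\]
\item Fix $N\ge1$, and let $\bar p$ be obtained by averaging $p$ over each interval $[Nk^2,N(k+1)^2)$. Then $L_\pm(\bar p,t)\ge L_\pm(p,t)-O_N(\sqrt t)$ for $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two sets of stopping times differ by at most $\Delta$. Intersect a selection for the first with the active sets for the second. This changes the selection on a set of measure at most $d\Delta$, and keeps it decreasing if it was so. Part (i) follows from \eqref{eq:cost2}, with $\Delta=O(\eps t+\tau_0+|t-t'|)$.

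In (ii), the functions $T_j$ for $p$ and $\bar p$ agree at the points $Nk^2$, so $\Delta=O_N(\sqrt t)$. For either sign, $\bar p$ has an optimal selection that is constant on each interval, with at most $d$ exceptional intervals, each of length $O_N(\sqrt t)$. On the other intervals $\int g_I(p)\le\int g_I(\bar p)$ by concavity.
\end{proof}

Call $[k^2,(k+1)^2)$ the $k$th \emph{block}. It corresponds to the letters $\omega_{k^2+1},\dots,\omega_{(k+1)^2}$. A \emph{block schedule} is one whose value on each block is the empirical distribution, or \emph{type}, of a word of that length. Every $\omega$ determines a block schedule $p^\omega$. Averaging, rounding and Lemma \ref{lem:reg} show that for every schedule $p$ there is a block schedule $p'$ with
\begin{equation}\label{eq:block}
L_\pm(p',t)\ge L_\pm(p,t)-o(t).
\end{equation}

We recall the standard count for types. Apply $\pr_I$ letter by letter to a uniformly random word of length $\ell$ and type $p$. The result is uniform on a type class, whose cardinality lies between
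\begin{equation}\label{eq:types}
(\ell+1)^{-\#\G}\,2^{\ell h_I(p)}\qquad\text{and}\qquad 2^{\ell h_I(p)}.
\end{equation}

\subsection{Separation conditions}\label{ss:sep}

Fix a closed ball $B_j\subset\R^{D_j}$ that is mapped into itself by $\pr_j\G$ and contains the closed $1$-neighbourhood of its attractor. Put
\[
W_j(m)=\max_x\#\big\{(\varphi_1,\dots,\varphi_m)\in(\pr_j\G)^m: x\in\varphi_1\circ\dots\circ\varphi_m(B_j)\big\},
\]
\[
\eta(\G)=\max_j\limsup_{m\to\infty}\frac{\log W_j(m)}m,\qquad e(\G)=\frac{d\,\eta(\G)}{\chi_{\min}}.
\]
Choosing the maps one at a time shows that $W_j(m)\le W_j(1)^m$. Apply this to $\G_n$ with the same balls, noting that $\chi_{\min}$ is multiplied by $n$. We obtain
\begin{equation}\label{eq:e}
e(\G_n)\to0\qquad\text{if $\G$ is weakly separated.}
\end{equation}
If in addition different words over $\pr_j\G$ give different maps, for each $j$, then $e(\G)=0$.

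We now check the three classes. The AWSC bounds subpolynomially the number of distinct maps $\varphi$ of comparable ratio with $x\in\varphi(B)$. The ratios at level $n$ fall into $O(n)$ dyadic ranges, so the AWSC implies weak separation in our sense. This covers (a).

In (b), let $r<1/2$ be the largest modulus of a ratio. The attractor of $\pr_j\G$ lies in the $\ell^1$-ball of radius $1/(1-r)$. Its first-level pieces are thus at $\ell^1$-distance at least $2-2r/(1-r)>0$ from each other. Hence $\pr_j\G$ is strongly separated, $\G$ is weakly separated, and $e(\G)=0$.

In (c), let $q$ be a common denominator of the $v_{S,j}$. A composition with $j$th ratio $r$ has its $j$th translation in $rq^{-1}\Z^{D_j}$. So only boundedly many maps $\varphi$ of that ratio have $x\in\varphi(B)$, and there are polynomially many ratios at level $n$.

\subsection{An entropy estimate}

Let $\lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$, with distinct $\lambda_j\in(0,1)$. Let $\mathcal E_n$ be the grid of boxes with sides $2^{-\lfloor n\log(1/\lambda_j)\rfloor}$. For a random vector $Y$ with finite support $F$, write $H(Y)$ for its entropy and $H(Y,\mathcal E_n)$ for the entropy of its box. Let $c_\ell(Y)$ be the largest total weight, in a convex decomposition of the law of $Y$, of uniform measures on pairs $\{x,y\}$ with
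\[
|\lambda^{1-\ell}(x-y)|_\infty<1\le|\lambda^{-\ell}(x-y)|_\infty.
\]
Write $kF$ for the $k$-fold sumset of $F$.

\begin{theorem}[Rapaport {\cite[Theorem 3.4]{Rap}}]\label{thm:R}
There is an integer $M$, depending only on $d$ and $\lambda$, such that for all $k,n\ge1$ and all such $Y$,
\[
k\big(H(Y)-H(Y,\mathcal E_n)\big)-\log\#(kF)\le Mk^3\sum_{\ell\ge n-M}c_\ell(Y).
\]
\end{theorem}

\section{Hausdorff dimension}

We prove the following statement, which assumes no separation. Applied to $\G_n$, it gives Theorem \ref{th} by \eqref{eq:e}, since the faithful parameters are residual. In class (b) it applies directly, with $e(\G)=0$.

\begin{theorem}\label{T2}
Let $\G$ be any lifted system.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\dH\Lambda_\theta\le\HH_+(\G)$ for every $\theta$, and $\dH\Lambda_\theta\ge\HH_+(\G)-e(\G)$ for almost every $\theta$.
\item If $\G$ has distinct coordinates and $\theta$ is faithful, then $\dH\Lambda_\theta\ge\HH_-(\G)-e(\G)$.
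\item If $\G$ is integral, then $\dH\Lambda_\theta\le\HH_-(\G)$ for a residual set of $\theta$.
\end{enumerate}
\end{theorem}

\emph{Summary of the proof.} Lemma \ref{lem:cover} turns selections into covers. Lemma \ref{lem:trans} shows that decreasing selections are optimal on average over $\theta$. For a fixed faithful $\theta$, Lemmas \ref{lem:key} and \ref{lem:piece} produce, for each probability vector, a random composition that is well spread at its own scale. Lemma \ref{lem:mass} concatenates these along a schedule.

\subsection{Covers}

\begin{lemma}\label{lem:cover}
For every $\theta$ and $s\ge0$, the set $\{\pi_\theta(\omega):L_+(p^\omega,t)\le st\}$ can be covered by $2^{st+o(t)}$ $t$-cubes. If $\G$ is integral and $\theta$ is rational, the same holds with $L_-$ in place of $L_+$.
\end{lemma}

\begin{proof}
Only $O(\sqrt t)$ blocks meet $[0,t/\chi_{\min}]$, and their types can be chosen in $2^{o(t)}$ ways. Fix these types. They determine the stopping times and $L_\pm(p,t)$. If $m\le\tau_j(t)$ is a square, the $j$th ratio of $\omega_1\circ\dots\circ\omega_m$ has modulus $2^{-T_j(m)}$.

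Take an optimal decreasing selection and round each $\sigma_j$ down to a square. This changes the cost by $O(\sqrt t)$. By \eqref{eq:types}, the data $(\pr_j\omega_m:m\le\sigma_j,\ j\in[d])$ take at most $2^{\int h_{I(\tau)}}$ values. They confine $\pi_\theta(\omega)$ to a box with sides $O(2^{-T_j(\sigma_j)})$. The number of $t$-cubes needed to cover this box is at most a constant times
\[
\prod_j2^{t-T_j(\sigma_j)}=2^{\int\chi_{J_t(\tau)\setminus I(\tau)}}.
\]
The total is $2^{L_+(p,t)+o(t)}$, as required.

Now let $\G$ be integral and $\theta$ rational. Let $U_k$ be the composition of the maps $\omega_m^\theta$ over block $k$. Write $p_k$ for the type of that block and $J_k=\{j:(k+1)^2\le\tau_j(t)\}$. The maps $\pr_{J_k}U_k$, over all $k$, determine $\pi_\theta(\omega)$ to within $2^{-t+O(\sqrt t)}$.

The type fixes the ratio $r$ of $\pr_jU_k$. Its translation is bounded and lies in $rq^{-1}\Z$ for a fixed integer $q$, so there are $O(1/|r|)$ possibilities for $\pr_jU_k$. Use this bound for $j\in J_k\setminus I$, and \eqref{eq:types} for the coordinates in $I$. For every $I\subseteq J_k$, the number of possibilities for $\pr_{J_k}U_k$ is then
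\[
O\big(2^{(2k+1)(h_I(p_k)+\chi_{J_k\setminus I}(p_k))}\big).
\]
Minimising over $I$ separately in each block, and multiplying, gives $2^{L_-(p,t)+o(t)}$.
\end{proof}

\subsection{Typical parameters}

For a block schedule $p$, let $\mu_p$ be the measure on $\G^{\mathbb N}$ under which the blocks are independent and uniform on their type classes. Put
\[
C_{p,t}(\theta)=(\mu_p\times\mu_p)\big\{(\omega,\omega'):|\pi_\theta(\omega)-\pi_\theta(\omega')|_\infty\le2^{-t}\big\}.
\]

\begin{lemma}\label{lem:trans}
For every cube $Q=\prod_jQ_j\subset\Theta$,
\[
\int_QC_{p,t}(\theta)\,d\theta\le2^{-L_+(p,t)+e(\G)t+o(t)}.
\]
\end{lemma}

\begin{proof}
Given $\omega,\omega'$, put $w_j=x_j(\omega)-x_j(\omega')$. Let $\sigma_j$ be the largest square $m\le\tau_j(t)$ for which $m=0$ or $|w_j|\le2^{-T_j(m)}$. By maximality, either $T_j(\sigma_j)\ge t-O(\sqrt t)$ or $|w_j|\ge2^{-T_j(\sigma_j)-O(\sqrt t)}$. In both cases
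\begin{equation}\label{eq:slab}
\operatorname{Leb}\{\theta_j\in Q_j:|\langle\theta_j,w_j\rangle|\le2^{-t}\}\le O\big(\min\{1,2^{-t}/|w_j|\}\big)\le2^{-t+T_j(\sigma_j)+o(t)}.
\end{equation}

Fix $\omega$ and a value of $(\sigma_j)$, and let $I$ be the corresponding decreasing selection. If $\omega'$ produces this value and $\sigma_j>0$, then the choice of $B_j$ gives
\[
x_j(\omega)\in\pr_j(\omega'_1\circ\dots\circ\omega'_{\sigma_j})(B_j).
\]
This leaves at most $\prod_jW_j(\sigma_j)\le2^{e(\G)t+o(t)}$ possibilities for $(\pr_j\omega'_m:m\le\sigma_j,\ j\in[d])$. By \eqref{eq:types}, each has probability at most $2^{-\int h_{I(\tau)}+o(t)}$.

Multiply these two bounds by the product over $j$ of \eqref{eq:slab}. The exponent is minus the cost of $I$, plus $e(\G)t+o(t)$. Summing over the polynomially many values of $(\sigma_j)$ completes the proof.
\end{proof}

\subsection{Entropy of homogeneous systems}

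Let $\lambda$ be as in Theorem \ref{thm:R}. Let $\xi_0,\xi_1,\dots$ be independent copies of a random vector in $\R^d$ that takes $N_\xi<\infty$ values. Put $X_n=\sum_{k<n}\lambda^k\xi_k$ and $X=\lim_nX_n$. Write $\hat H(Y)=H(\lfloor Y\rfloor)$, with integer parts taken in each coordinate, and let
\[
h_I^\infty=\lim_{n\to\infty}\tfrac1nH(\pr_IX_n).
\]
The next lemma adapts the argument of \cite{OAI,Rap} to systems with shared columns. The fact that distinct ratios turn any direction towards a coordinate axis is used in the same way in \cite{RR}.

\begin{lemma}\label{lem:key}
For every $J\subseteq[d]$, the limit $\alpha_J=\lim_n\frac1n\hat H(\pr_J\lambda^{-n}X_n)$ exists, and
\[
\alpha_J\ge\min_{I\subseteq J}\Big(h_I^\infty+\sum_{j\in J\setminus I}\log(1/\lambda_j)\Big).
\]
\end{lemma}

\begin{proof}
We use induction on $\#J$, the empty set being trivial. After projecting, we may assume that $J=[d]$. It suffices to prove that
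\begin{equation}\label{eq:dich}
\alpha_J\ge\alpha_{J\setminus\{j\}}+\log(1/\lambda_j)\ \text{ for some }j,\qquad\text{or}\qquad\alpha_J\ge h_J^\infty.
\end{equation}
Put $Y_\ell=\lambda^{-\ell}X$ and $A_\ell=\hat H(Y_\ell)=\hat H(\lambda^{-\ell}X_\ell)+O(1)$. In law,
\begin{equation}\label{eq:conv}
Y_\ell=\lambda^{-\ell}X_n+Y'_{\ell-n},
\end{equation}
where the prime denotes an independent copy. Let $Z$ be a standard Gaussian vector, independent of everything else.

For $k\ge1$, put $K_j=\lceil\lambda_j^{-k}\rceil$ and
\[
\Psi_k(Y)=H\big(\lfloor Y\rfloor\,\big|\,(\lfloor Y^{(j)}/K_j\rfloor)_j\big)=\hat H(Y)-\hat H(\lambda^kY)+O(1),
\]
where $Y^{(j)}$ are the coordinates of $Y$. The functional $\Psi_k$ is concave in the law of $Y$. It changes by $O(1)$ when a constant or $Z$ is added to $Y$. Hence adding an independent vector lowers it by at most $O(1)$. These constants do not depend on $k$. By \eqref{eq:conv},
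\[
A_{\ell+k}-A_\ell=\Psi_k(Y_{\ell+k})+O(1)\ge\Psi_k(Y_k)-O(1)\ge A_k-O(1),
\]
so $\alpha_J=\lim A_\ell/\ell$ exists.

Let $\rho_\ell(v)$ be the total variation distance between the laws of $Y_\ell+Z$ and $Y_\ell+Z+v$. It is symmetric, subadditive and $O(|v|)$. By \eqref{eq:conv} it decreases in $\ell$ to a limit $\rho(v)$, which is continuous. Applying $\lambda$ and adding an independent Gaussian of covariance $\mathrm{Id}-\lambda^2$ turns $Y_{\ell+1}+Z$ into $Y_\ell+Z$ in law. Therefore $\rho(\lambda v)\le\rho(v)$. So $V=\{\rho=0\}$ is a closed subgroup of $\R^d$ with $\lambda V\subseteq V$.

\smallskip
\emph{Case 1: $V$ contains some $v\ne0$.} Among the indices with $v_j\ne0$, take the one with the largest $\lambda_j$. For $u\in\R$ we have $\lfloor u\lambda_j^{-m}\rfloor\lambda^mv\to uv_j\mathbf e_j$, so $\R\mathbf e_j\subseteq V$.

Fix $k$, and let $U$ be independent and uniform on $\{0,\dots,K_j-1\}\mathbf e_j$. The total variation distance between $Y_\ell+Z$ and $Y_\ell+Z+U$ tends to zero. Moreover, $\Psi_k$ is uniformly continuous in total variation, being a conditional entropy of a variable with $\prod_iK_i$ values. For all large $\ell$, it follows that
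\begin{align*}
A_{\ell+k}-A_\ell&\ge\Psi_k(Y_{\ell+k}+U)-O(1)\ge\Psi_k(Y_k+U)-O(1)\\
&\ge\hat H(Y_k+U)-O(1)\ge\hat H(\pr_{J\setminus\{j\}}Y_k)+\log K_j-O(1).
\end{align*}
The third inequality holds because $\lambda^k(Y_k+U)$ is bounded independently of $k$. Average over $\ell$, divide by $k$, and let $k\to\infty$. This gives the first alternative in \eqref{eq:dich}.

\smallskip
\emph{Case 2: $V=\{0\}$.} There is $c>0$ such that $\rho_\ell(v)\ge\rho(v)\ge c$ for all $\ell$ and all $v$ with $1\le|v|_\infty\le1/\min_j\lambda_j$. Write $\mathfrak h$ for differential entropy and $\mathcal I$ for mutual information. For $R>1$, put
\[
\Phi(Y)=\mathfrak h(Y+Z)-\mathfrak h(Y+RZ)=-\mathcal I(Z';Y+Z+Z'),
\]
where $Z'$ is an independent Gaussian of covariance $(R^2-1)\mathrm{Id}$. Then $\Phi$ is translation invariant and takes values in $[-d\log R,0]$. It is concave in the law of $Y$, because mutual information is convex in the channel. In particular, adding an independent vector does not decrease $\Phi$.

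Let $U$ be independent and uniform on $\{0,v\}$, with $v$ as above. Then
\[
\Phi(Y_\ell+U)-\Phi(Y_\ell)=\mathcal I(U;Y_\ell+U+Z)-\mathcal I(U;Y_\ell+U+RZ).
\]
By Pinsker's inequality, the first term is at least a constant times $c^2$. The second is at most $\mathcal I(U;U+RZ)=O(R^{-2})$. Fix $R$ so large that the difference is always at least some $\delta>0$.

By \eqref{eq:conv} and concavity, $\phi(\ell)=\Phi(Y_\ell)$ is non-decreasing and
\[
\phi(\ell)\ge\phi(\ell-n)+\delta\,c_\ell(X_n)\qquad(\ell\ge n).
\]
Fix $\beta>1$ and put $n'=\lceil\beta n\rceil$. Since $\phi$ is bounded, it has a limit $\phi(\infty)$, and telescoping gives
\[
\delta\sum_{\ell\ge n'-M}c_\ell(X_n)\le n\big(\phi(\infty)-\phi(n'-M-n)\big)=o(n).
\]
The support $F$ of $X_n$ satisfies $\#(kF)\le(k+1)^{nN_\xi}$. Indeed, a sum of $k$ points is determined by how often each digit occurs in each position. Also $H(X_n,\mathcal E_{n'})\le A_{n'}+O(1)$, by \eqref{eq:conv} and concavity. Theorem \ref{thm:R}, applied to $X_n$ and $\mathcal E_{n'}$ with $n\to\infty$, yields
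\[
h_J^\infty\le\beta\alpha_J+N_\xi\frac{\log(k+1)}k.
\]
Letting $k\to\infty$ and $\beta\to1$ gives the second alternative.
\end{proof}

\subsection{Faithful parameters}

In this subsection, $\G$ has distinct coordinates, $\theta$ is faithful, and $\eta=\eta(\G)$. Put
\[
a_J(p)=\min_{I\subseteq J}\big(h_I(p)+\chi_{J\setminus I}(p)\big),\qquad\text{so that}\qquad L_-(p,t)=\int_0^\infty a_{J_t(\tau)}(p(\tau))\,d\tau.
\]
Fix an interval $B=[-R,R]$ such that $\G^\theta$ maps $B^d$ into itself, and $B^d$ contains all points within sup-distance $1$ of $\Lambda_\theta$. For a random composition $U$ of maps of $\G^\theta$, define
\[
Q_J(U)=\sup_{y\in\R^d}\PP\big(y_j\in\pr_jU(B)\text{ for all }j\in J\big).
\]
Let $U_1,\dots,U_m$ be independent, let $J_1,\dots,J_m\subseteq[d]$, and let $y\in\R^d$. Conditioning successively on the earlier maps gives
\begin{equation}\label{eq:submult}
\PP\big(y_j\in\pr_j(U_1\circ\dots\circ U_l)(B)\text{ for all }l\le m,\ j\in J_l\big)\le\prod_{l=1}^mQ_{J_l}(U_l).
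\end{equation}
The images of $B$ are nested, so in particular $Q_J(U_1\circ U_2)\le Q_J(U_1)Q_J(U_2)$.

\begin{lemma}\label{lem:piece}
For $p\in P(\G)$ and $\eps>0$, there are $N$ and a random $N$-fold composition $U$ with non-random ratios $r_j$ such that, for all $j$ and $J$,
\[
\big|\log|r_j|+N\chi_j(p)\big|\le\eps N,\qquad -\log Q_J(U)\ge N\big(a_J(p)-d\eta-\eps\big).
\]
\end{lemma}

\begin{proof}
By continuity, and since the coordinates are distinct, we may assume that $p$ is rational and that the numbers $\chi_j(p)$ are distinct. Choose a large $N_0$ such that every $N_0p_S$ is an even integer. A uniformly random word of length $N_0$ and type $p$ gives a random map $y\mapsto\lambda y+\xi$, with $\lambda_j=2^{-N_0\chi_j(p)}$.

Let $U^*$ be the composition of $k$ independent copies, so that $U^*(0)=X_k$. Since $\theta$ is faithful, a value of $\pr_IU^*$ arises from at most $\prod_jW_j(kN_0)$ words over $\pr_I\G$. Hence \eqref{eq:types} gives
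\[
h_I^\infty\ge N_0\big(h_I(p)-d\eta\big)-O(\log N_0).
\]
Put $E_J=\lfloor\pr_J\lambda^{-k}X_k\rfloor$. Take first $N_0$ and then $k$ large. By Lemma \ref{lem:key},
\begin{equation}\label{eq:shannon}
H(E_J)\ge kN_0\big(a_J(p)-d\eta-\eps/2\big)\qquad\text{for all }J.
\end{equation}

It remains to pass from entropy to a bound on each probability. Let $f_J$ be the integer part of minus the logarithm of the probability of the observed value of $E_J$. Then $0\le f_J\le kN_0\log\#\G$, so the vector $f=(f_J)_J$ takes $k^{O(1)}$ values. For each value $c$, let $w_c>0$ be its probability, and let $U^c$ be $U^*$ conditioned on $f=c$. The event in the definition of $Q_J$ allows only $O(1)$ values of $E_J$. Therefore
\[
Q_J(U^c)\le O(2^{-c_J}/w_c).
\]
The $w_c$ are rational, so we can choose $m\ge1$ with every $mw_c$ an integer. Let $U$ be the composition of $mw_c$ independent copies of $U^c$ for each $c$, in a fixed order. By submultiplicativity,
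\[
-\log Q_J(U)\ge m\sum_cw_c\big(c_J+\log w_c-O(1)\big)\ge m\big(H(E_J)-O(\log k)\big).
\]
Together with \eqref{eq:shannon}, this proves the lemma with $N=mkN_0$.
\end{proof}

\begin{lemma}\label{lem:mass}
For every $\eps_0>0$ there is $t_0$ with the following property. For every schedule $p$ there is a probability measure $\nu$ on $\Lambda_\theta$ such that every $t$-cube with $t\ge t_0$ has measure at most
\[
2^{-L_-(p,t)+(e(\G)+\eps_0)t}.
\]
\end{lemma}

\begin{proof}
Take a small $\eps>0$ and apply Lemma \ref{lem:piece} to each point of a finite $\eps$-net of $P(\G)$. By composing independent copies, we can use the same $N$ for all of them. Average $p$ as in Lemma \ref{lem:reg}(ii), and round its values to the net. Call the result $p'$, and its stopping times $\tau'_j$.

Let $U_1,U_2,\dots$ be independent, where $U_l$ is the random composition for the value of $p'$ on $[N(l-1),Nl)$. Let $\nu$ be the law of $\lim_lU_1\circ\dots\circ U_l(0)$. Put
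\[
t'=(1-\eps/\chi_{\min})t,\qquad J_l=\{j:Nl\le\tau'_j(t')\}.
\]
For $j\in J_l$, the $j$th ratio of $U_1\circ\dots\circ U_l$ has modulus at least $2^{-t'-\eps Nl}\ge2^{-t}$. So, if the limit point lies in a $t$-cube with centre $y$, then the event in \eqref{eq:submult} occurs. Only indices $l\le t/(N\chi_{\min})$ have $J_l\ne\emptyset$. Hence minus the logarithm of the measure of the cube is at least
\[
-\sum_l\log Q_{J_l}(U_l)\ge L_-(p',t')-\frac{(d\eta+\eps)t}{\chi_{\min}}-O(N).
\]
By Lemma \ref{lem:reg}, $L_-(p',t')\ge L_-(p,t)-o_{\eps\to0}(1)t-O_N(\sqrt t)$. Choose $\eps$ small, and then $t_0$ large.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

(i) Let $s>\HH_+(\G)$. By Lemma \ref{lem:reg}(i), $L_+$ is Lipschitz in $t$. So every $\omega$ satisfies $L_+(p^\omega,t)\le st$ for infinitely many integers $t$. For any $t_1$, the covers of Lemma \ref{lem:cover} for the integers $t\ge t_1$ therefore cover $\Lambda_\theta$ together. For $s'>s$ the series $\sum_t2^{(s-s')t+o(t)}$ converges, and hence $\dH\Lambda_\theta\le s$.

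Now let $0<s<\HH_+(\G)-e(\G)$. By \eqref{eq:block} and Lemma \ref{lem:trans}, some block schedule $p$ satisfies
\[
\sum_{t\ge1}2^{st}\int_QC_{p,t}(\theta)\,d\theta<\infty
\]
for every cube $Q$. For almost every $\theta$, the image of $\mu_p$ under $\pi_\theta$ thus has finite $s$-energy, and $\dH\Lambda_\theta\ge s$.

(ii) Apply the mass distribution principle to the measures of Lemma \ref{lem:mass}.

(iii) The second part of Lemma \ref{lem:cover} and the argument in (i) give $\dH\Lambda_\theta\le\HH_-(\G)$ for rational $\theta$. For $k\ge1$, consider the set of $\theta$ for which $\Lambda_\theta$ has a finite cover by open balls $O_i$ with
\[
\sum_i(\operatorname{diam}O_i)^{\HH_-(\G)+1/k}<1/k.
\]
This set contains all rational points. It is open, because $\Lambda_\theta$ is continuous in the Hausdorff metric. The intersection over $k$ is the required residual set. \qed

\begin{remark}\label{rem}
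The proof of (ii) uses $W_j$ only to bound the number of words that give the same map. Take every $D_j=1$ and $\theta=(1,\dots,1)$. It follows that $\HH_-(\G)\le\dH\Lambda\le\HH_+(\G)$ for every diagonal IFS $\G$ with distinct coordinates whose column systems $\pr_j\G$ have no exact overlaps. No bound on the ratios is needed here.
\end{remark}

\section{Box-counting dimension}

As before, we first give a form without separation. Applied to $\G_n$, it implies Theorem \ref{tb}.

\begin{theorem}\label{T1}
Let $\G$ be any lifted system.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\dUB\Lambda_\theta\le\BB_+(\G)$ for every $\theta$. The number $\BB_+(\G)-e(\G)$ is a lower bound for $\dLB\Lambda_\theta$ for almost every $\theta$, and for $\dUB\Lambda_\theta$ for a residual set of $\theta$.
\item If $\G$ has distinct coordinates and $\theta$ is faithful, then $\dLB\Lambda_\theta\ge\BB_-(\G)-e(\G)$.
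\item If $\G$ is integral, then $\dLB\Lambda_\theta\le\BB_-(\G)$ for a residual set of $\theta$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{T1}}

(i) The upper bound follows from Lemma \ref{lem:cover} and \eqref{eq:scale}.

Let $s<s'<\BB_+(\G)-e(\G)$, and fix a cube $Q\subset\Theta$. By \eqref{eq:scale}, \eqref{eq:block} and Lemma \ref{lem:trans}, for each large integer $t$ there is a block schedule $p_t$ with $\int_QC_{p_t,t}\le2^{-s't}$. By Markov's inequality and the Borel--Cantelli lemma, almost every $\theta\in Q$ satisfies $C_{p_t,t}(\theta)\le2^{-st}$ for all large $t$. The Cauchy--Schwarz inequality then shows that $\Lambda_\theta$ meets at least $2^{st}$ dyadic $t$-cubes. This proves the almost sure bound.

For such $s$ and for $k\ge1$, consider the set of $\theta$ such that, for some $t>k$, the set $\Lambda_\theta$ contains at least $2^{st}$ points at mutual distances greater than $2^{-t}$. It is open, and it has full measure by what we just proved. A countable intersection of these sets gives the residual statement.

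(ii) For each large $t$, apply Lemma \ref{lem:mass} to a schedule that nearly attains the supremum in \eqref{eq:scale}. Since $t_0$ does not depend on the schedule, at least $2^{(\BB_-(\G)-e(\G)-2\eps_0)t}$ $t$-cubes are needed to cover $\Lambda_\theta$.

(iii) For rational $\theta$, Lemma \ref{lem:cover} and \eqref{eq:scale} give $\dUB\Lambda_\theta\le\BB_-(\G)$. Consider the set of $\theta$ such that, for some $t>k$, the set $\Lambda_\theta$ is covered by at most $2^{(\BB_-(\G)+1/k)t}$ open $t$-cubes. It is open and contains the rational points. Intersect over $k$. \qed

\subsection{Proof of Corollary \ref{cor}}

(i) The attractor of $\pr_j\G$ is self-similar, so its Hausdorff and box-counting dimensions agree. It can therefore be covered by $|r|^{-1-o(1)}$ balls of radius $|r|$. If $\varphi\in\pr_j\G_n$ has ratio $r$, then $\varphi(B_j)$ contains the centre of one of these balls. By weak separation, there are at most $2^{o(n)}/|r|$ such maps.

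There are polynomially many ratios, so $g_{\{j\}}\le o(n)$ uniformly on $P(\G_n)$. By subadditivity, $g_J\le g_I+o(n)$ whenever $I\subseteq J$. The stopping times for $\G_n$ are $O(t/n)$. Hence the decreasing selection $I=J_t$ is optimal among all selections, up to an error $o_{n\to\infty}(1)t$. Thus $\HH_-=\HH_+$ and $\BB_-=\BB_+$.

(ii) Let $O$ be a bounded open set given by the open set condition, and let $I\subseteq[3]$. Consider the maps $S\in\G_n$ with a given linear part and a given $\pr_IS$. The sets $S^\theta(O)$ are disjoint, and lie in a box whose volume is at most a constant times $\prod_{j\in I}|r_{S,j}|$. So the number of these maps is at most a constant times $\prod_{j\notin I}|r_{S,j}|^{-1}$. Consequently,
\begin{equation}\label{eq:osc}
g_{[3]}\le g_I+O(\log n)\qquad\text{on }P(\G_n).
\end{equation}

Take a schedule $p$ for $\G_n$ and $t=1$. Number the coordinates so that $\tau_3\le\tau_2\le\tau_1$. Let $\bar p$ be the average of $p$ over $[\tau_3,\tau_2)$, or any vector if this interval is empty. Let $I\subseteq\{1,2\}$ minimise $g_I(\bar p)$. Define $p'$ to be $p$ on $[0,\tau_3)$ and $\bar p$ on $[\tau_3,\tau_2)$. On these two intervals select $[3]$ and $I$, respectively. After $\tau_2$, proceed as follows.
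\begin{itemize}
\item If $g_{\{1\}}\le0$ throughout $P(\G_n)$, we may assume that $1\in I$, by subadditivity. Put $p'=p$ after $\tau_2$, and select $\{1\}$ until $\tau_1$.
\item Otherwise, choose $q$ with $g_{\{1\}}(q)>0$. Put $p'=q$ after $\tau_2$, and select $\emptyset$.
\end{itemize}
In both cases the selection is decreasing, and is admissible for both $p$ and $p'$. By \eqref{eq:cost2} and concavity, its cost for $p$ is at most its cost for $p'$. For $p'$, it minimises the integrand pointwise after $\tau_3$. Before $\tau_3$ it does so up to $O(\log n)$, by \eqref{eq:osc}. Since $\tau_3=O(1/n)$,
\[
L_+(p,1)\le L_-(p',1)+O(n^{-1}\log n).
\]
Hence $\BB_-=\BB_+$, and Theorem \ref{tb} applies. \qed

\section{On the examples}\label{s:ex}

In both examples, let $u_j(p)$ be the mean, under $p$, of the logarithm of the number of $j$th columns of the chosen kind. Then
\begin{equation}\label{eq:kind}
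h_I(p)\le\sum_{j\in I}u_j(p)+\log(\text{number of kinds}).
\end{equation}
If $p$ is uniform within each kind, we also have $h_I(p)\ge\sum_{j\in I}u_j(p)$.

\subsection{Example \ref{ex1}}

For a schedule, let $a(\tau)$, $b(\tau)$ and $c(\tau)$ be the means of the three labels. Let $A$, $B$ and $T$ be their respective integrals from $0$. At scale $2^{-Kt}$, the stopping times are $t/2$, $t$, $t/3$ and $T^{-1}(t)$. We have $u_j<\chi_j$ for $j\ge2$. Put
\[
D(t)=A(T^{-1}(t))-A(t)+B(t)-3B(t/3).
\]
The table gives
\begin{equation}\label{eq:three}
\sum_{j=2}^4\int_0^{\tau_j(Kt)}u_j=K\big(\tfrac32t+D(t)\big),\qquad u_1-\chi_1=2Ka.
\end{equation}

\emph{The bound on $\HH_-(\G)$.} Select coordinates $2,3,4$ whenever they are active. Select coordinate $1$ when it is active and $a(\tau)<0$. The weight $w(\tau)=1-\tau/T(\tau)$ lies in $[0,1]$, so $\min\{a,0\}\le wa$. By \eqref{eq:kind} and \eqref{eq:three},
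\[
\frac{L_-(p,Kt)}{Kt}\le\frac52+\frac3K+\frac{\tilde D(t)}t,\qquad \tilde D(t)=D(t)+2\int_0^{t/2}wa.
\]
If $f$ is Lipschitz, $U$ is increasing and bi-Lipschitz, and $f(0)=U(0)=0$, then substitution and integration by parts give
\[
\int_1^X\frac{f(U^{-1}(t))}{t^2}\,dt=\int_1^X\frac{f'(\tau)}{U(\tau)}\,d\tau+O(1).
\]
Applying this to each term of $\tilde D$, we find
\[
\int_1^X\frac{\tilde D(t)}{t^2}\,dt=\int_1^X\Big(\frac aT-\frac a\tau+\frac b\tau-\frac b\tau+\frac{wa}\tau\Big)d\tau+O(1)=O(1),
\]
because the integrand vanishes. Thus $\liminf\tilde D(t)/t\le0$, and $\HH_-(\G)\le\frac52+\frac3K$.

\smallskip
\emph{The bound on $\HH_+(\G)$.} Let $c(\tau)=4$ on $\bigcup_{k\in\Z}[16^k,2\cdot16^k)$ and $c(\tau)=1$ elsewhere. Then $T(16\tau)=16T(\tau)$ and $T(1)=6/5$. On $(1,7/5)$ we have $T'=4$ and $T<2\tau$, so $T'/T^2>1/\tau^2$.

Choose a non-zero Lipschitz function $A\ge0$ with $A(16\tau)=16A(\tau)$ that vanishes on $[7/5,16]$. Put $F(t)=\big(A(T^{-1}(t))-A(t)\big)/t$. Then $F(16t)=F(t)$, and
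\[
\int_1^{16}F(t)\,\frac{dt}t=\int_1^{16}A(\tau)\Big(\frac{T'(\tau)}{T(\tau)^2}-\frac1{\tau^2}\Big)d\tau>0.
\]
Since $\log3/\log16$ is irrational, unique ergodicity gives $N$ and $\gamma>0$ with $\frac1N\sum_{k<N}F(3^{-k}t)\ge\gamma$ for all $t>0$. Define the Lipschitz function
\[
B(t)=-t\sum_{k=0}^{N-1}\Big(1-\frac{k+1}N\Big)F(3^{-k}t).
\]
Telescoping shows that
\[
\frac{D(t)}t=\frac1N\sum_{k<N}F(3^{-k}t)\ge\gamma.
\]
After multiplying $A$, $B$ and $\gamma$ by one small constant, we have $|A'|,|B'|\le1/8$. None of these choices depends on $K$.

Take a schedule that is uniform within each kind and has label means $c$, $A'$ and $B'$. For a decreasing selection, bound $h_I$ below by $\sum_{j\in I}u_j$. Coordinate $1$ then contributes $Kt+2KA(\sigma_1)\ge Kt$ to the cost. The other coordinates contribute least when $\sigma_j=\tau_j(Kt)$. By \eqref{eq:three}, $L_+(p,Kt)\ge(\frac52+\gamma)Kt$ for every $t$, as claimed.

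\subsection{Example \ref{ex2}}

At $t=4K$ the stopping times are $4$, $2$ and $1$. Let $a(\tau)$ be the weight of the first kind. We have $u_j\le\chi_j$ for $j=1,3$, while $u_2-\chi_2=K(4a-2)$. By \eqref{eq:scale} and \eqref{eq:kind}, the number $4\BB_\pm(\G)$ is within $O(1/K)$ of the supremum, over measurable $a$ with values in $[0,1]$, of
\[
\int_0^4(1-a)+4\int_0^1a+4+m_\pm,
\]
where
\[
m_+=\min_{0\le\sigma\le2}\int_0^\sigma(4a-2),\qquad m_-=\int_0^2\min\{0,4a-2\}.
\]
The first two integrals sum to at most $7$, and $m_+\le0$. The indicator of $[0,1)$ attains both bounds, so the supremum for the sign $+$ is $11$.

For the sign $-$, we maximise pointwise. The best values of $a$ on $[0,1)$, $[1,2)$ and $[2,4)$ are $1$, $\frac12$ and $0$. These intervals contribute $4$, $\frac12$ and $2$, respectively. With the constant $4$, the supremum is $\frac{21}2$. Dividing by $4$ gives the stated values.

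\begin{thebibliography}{99}

\bibitem{Ban} A. Banaji. Self-affine sets with distinct lower and upper box dimensions. arXiv:2612.11237, 2026.

\bibitem{Bar} K. Bara\'nski. Hausdorff dimension of the limit sets of some planar geometric constructions. \emph{Adv. Math.} 210 (2007), 215--245.

\bibitem{BD} B. B\'ar\'any and L. David. Weakly separated self-affine carpets. arXiv:2506.06851, 2025.

\bibitem{BB} J. Barral and G. Brunet. Variational principles for Hausdorff and packing dimensions of fractal percolation on self-affine sponges. arXiv:2505.11721, 2025.

\bibitem{Bed} T. Bedford. \emph{Crinkly curves, Markov partitions and box dimensions in self-similar sets}. PhD thesis, University of Warwick, 1984.

\bibitem{DS} T. Das and D. Simmons. The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result. \emph{Invent. Math.} 210 (2017), 85--134.

\bibitem{Fal} K. J. Falconer. The Hausdorff dimension of self-affine fractals. \emph{Math. Proc. Cambridge Philos. Soc.} 103 (1988), 339--350.

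\bibitem{Feng} D.-J. Feng. Dimension of invariant measures for affine iterated function systems. arXiv:1901.01691, 2019.

\bibitem{FJS} A. Ferguson, T. Jordan and P. Shmerkin. The Hausdorff dimension of the projections of self-affine carpets. arXiv:0903.2216, 2009.

\bibitem{FS} J. M. Fraser and P. Shmerkin. On the dimensions of a family of overlapping self-affine carpets. arXiv:1405.4919, 2014.

\bibit{Hoc} M. Hochman. On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math.} 180 (2014), 773--822.

\bibitem{Hut} J. E. Hutchinson. Fractals and self-similarity. \emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem{Kol} I. Kolossv\'ary. Calculating box dimension with the method of types. arXiv:2102.11049, 2021.

\bibitem{LG} S. P. Lalley and D. Gatzouras. Hausdorff and box dimensions of certain self-affine fractals. \emph{Indiana Univ. Math. J.} 41 (1992), 533--568.

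\bibitem{McM} C. McMullen. The Hausdorff dimension of general Sierpi\'nski carpets. \emph{Nagoya Math. J.} 96 (1984), 1--9.

\bibitem{OAI} OpenAI. The entropy-rate dimension formula for self-similar measures on the line. Preprint, github.com/openai/math, 2026.

\bibitem{PS} L. Pardo-Sim\'on. Dimensions of an overlapping generalization of Bara\'nski carpets. arXiv:1608.03971, 2016.

\bibitem{Rap} A. Rapaport. The exact overlaps conjecture for diagonal self-affine sets. arXiv:2612.02048, 2026.

\bibitem{RR} A. Rapaport and H. Ren. Dimension of Bernoulli convolutions in $\R^d$. Preprint, 2024.

\bibitem{Sol} B. Solomyak. Measure and dimension for some fractal families. \emph{Math. Proc. Cambridge Philos. Soc.} 124 (1998), 531--546.

\end{thebibliography}

\end{document}
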